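\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage{mathtools}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbot}{\mathbf{0}}
\newcommand{\btop}{\mathbf{1}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\pp}{pp}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\val}{\lVert}{\rVert}
\DeclarePairedDelimiterX{\Set}[2]{\{}{\}}{\,#1\;\delimsize\vert\;#2\,}
\DeclarePairedDelimiterX{\Seq}[2]{\langle}{\rangle}{\,#1\;\delimsize\vert\;#2\,}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
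\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\title[Tukey types on Cohen and random algebras]{Tukey types of ultrafilters on Cohen and random algebras of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study which Cohen and random algebras carry an ultrafilter which is not Tukey maximal. For $\kappa\ge2^{\aleph_0}$, we prove in $\mathrm{ZFC}$ that the algebras adding $\kappa$ Cohen or random reals carry one if and only if $\kappa<\kappa^{\aleph_0}$. If $\dd=2^{\aleph_0}$, the same holds for every infinite $\kappa$. In particular, the Continuum Hypothesis yields a non-maximal ultrafilter on the random algebra, which answers a question of Brendle and Parente. Furthermore, if $\cof(\N)=\aleph_1$, then the random algebra carries a non-maximal ultrafilter exactly when $\omega$ does.
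\end{abstract}
\maketitle

\section{Introduction}

Isbell \cite{isbell:cofinal} constructed ultrafilters over $\omega$ of the largest possible Tukey type and raised the problem of whether there are any others. $P$-points are never Tukey maximal, whereas Cancino-Manr\'iquez and Zapletal \cite{cz} have produced models in which all non-principal ultrafilters over $\omega$ are. Brown and Dobrinen \cite{bd} carried the problem over to Boolean algebras. They asked whether all ultrafilters on the completion of a free algebra, that is, on a Cohen algebra $\C_\kappa$, are Tukey maximal.

The closest earlier work is that of Brendle and Parente \cite{bp}, who also considered the random algebras $\B_\kappa$. They proved that all ultrafilters on $\C_\kappa$ and $\B_\kappa$ are Tukey maximal if $\kappa^{\aleph_0}=\kappa$. In the other direction, they obtained non-maximal ultrafilters on $\C_\kappa$ for $\kappa<2^{\aleph_0}$ from $\dd=2^{\aleph_0}$, and on $\B_\omega$ from $\Diamond$, asking whether the Continuum Hypothesis suffices for the latter. Subsequent papers deal with incomparable ultrafilters \cite{bp:orderings} and with ultrafilter numbers \cite{bhp}. To our knowledge, that question has remained open, and no Cohen or random algebra was known in $\mathrm{ZFC}$ to carry a non-maximal ultrafilter.

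We show that each of $\C_\kappa$ and $\B_\kappa$ carries a non-maximal ultrafilter \emph{if and only if} $\kappa<\kappa^{\aleph_0}$, in both of the following situations:
\begin{itemize}
\item for every $\kappa\ge2^{\aleph_0}$, with no assumption beyond $\mathrm{ZFC}$;
\item for every infinite $\kappa$, assuming $\dd=2^{\aleph_0}$.
\end{itemize}
By \cite{cz}, some assumption is unavoidable below the continuum.

Section \ref{section:due} fixes the notation and collects the known limitations. In Section \ref{section:tre} we characterize coherent $P$-ultrafilters by means of convergent sequences. This weakens $\Diamond$ to $\dd=2^{\aleph_0}$ in the theorem of Brendle and Parente, and extends it from $\B_\omega$ to all $\B_\kappa$ with $\kappa<2^{\aleph_0}$.

Section \ref{section:quattro} contains the $\mathrm{ZFC}$ theorem. We give two constructions and use pcf theory to show that one of them always applies.

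In Section \ref{section:cinque} we ask whether a non-maximal ultrafilter over $\omega$ is already enough to produce one on $\B_\omega$. We do not settle this in $\mathrm{ZFC}$, but we prove it when $\cof(\N)=\aleph_1$, with consequences for the ultrafilter number.

\section{Tukey maximality}\label{section:due}

For directed sets $D$ and $E$, we write $D\le_{\mathrm{T}}E$ if some function from $D$ to $E$ maps unbounded sets to unbounded sets. An ultrafilter $U$ on a Boolean algebra $\B$ is \emph{Tukey maximal} if $\langle[\B]^{<\aleph_0},\subseteq\rangle\le_{\mathrm{T}}\langle U,\ge\rangle$, and \emph{non-maximal} otherwise. When speaking of non-maximal ultrafilters over $\omega$, we always mean non-principal ones. We abbreviate $2^{\aleph_0}$ by $\cc$.

\begin{definition} Let $U$ be an ultrafilter on a complete Boolean algebra. A set $X\subseteq U$ is \emph{strongly unbounded} if $\bigwedge Y\notin U$ for every infinite $Y\subseteq X$.
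\end{definition}

Tukey reducibility will be used only through the following standard criterion.

\begin{proposition}[{see \cite[Fact 12]{dt} and \cite[Proposition 2.5]{bp}}]\label{proposition:criterion} Let $U$ be an ultrafilter on a complete Boolean algebra and $\tau$ an infinite cardinal. Then $\langle[\tau]^{<\aleph_0},\subseteq\rangle\le_{\mathrm{T}}\langle U,\ge\rangle$ if and only if $U$ has a strongly unbounded subset of cardinality $\tau$.
\end{proposition}

Given a set $S$, consider the $\sigma$-algebra generated by the clopen subsets of ${}^S2$. The \emph{Cohen algebra} $\C_S$ is its quotient by the meagre sets, and the \emph{random algebra} $\B_S$ is its quotient by the null sets of the product measure $\mu$. For infinite $\kappa$, both $\C_\kappa$ and $\B_\kappa$ are atomless complete c.c.c.\ algebras of cardinality $\kappa^{\aleph_0}$. The meagre and null ideals over ${}^\omega2$ are denoted by $\M$ and $\N$, and $\dd$ is the dominating number.

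\begin{theorem}[{Brendle and Parente \cite[Theorem 2.12]{bp}}]\label{theorem:lower} For infinite $\kappa$, every ultrafilter on $\C_\kappa$ or $\B_\kappa$ has a strongly unbounded subset of cardinality $\kappa$.
\end{theorem}

The most one can hope for is therefore an ultrafilter with no strongly unbounded subset of cardinality $\kappa^+$. Below the continuum there is a further obstacle.

\begin{remark}\label{remark:projection} Let $U$ be an ultrafilter on $\C_\kappa$ or $\B_\kappa$, where $\aleph_0\le\kappa\le\cc$. Choose a maximal antichain $\Set{a_i}{i<\omega}$ disjoint from $U$. The complete embedding $Y\mapsto\bigvee_{i\in Y}a_i$ pulls $U$ back to a non-principal ultrafilter $V$ over $\omega$, and maps strongly unbounded subsets of $V$ to strongly unbounded subsets of $U$. Hence, if $U$ is non-maximal, so is $V$. By \cite[Theorem 1.2]{cz}, it is thus consistent that all ultrafilters on these algebras are Tukey maximal.
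\end{remark}

\section{Non-maximal ultrafilters below the continuum}\label{section:tre}

In this section we show that the ultrafilters used in \cite{bp} for Cohen algebras work for random algebras too. The relevant invariant turns out to be the metric density, rather than the size of a dense subalgebra.

\begin{definition}[{Star\'y \cite[Definition 3.1]{stary}}] An ultrafilter $U$ on a complete c.c.c.\ Boolean algebra is a \emph{coherent $P$-ultrafilter} if, for each maximal antichain $\Set{a_i}{i<\omega}$, the ultrafilter $\Set{Y\subseteq\omega}{\bigvee_{i\in Y}a_i\in U}$ is a $P$-point, possibly principal.
\end{definition}

\begin{proposition}[{Star\'y \cite[Proposition 3.4]{stary}}]\label{proposition:stary} If $\dd=\cc$, then every complete c.c.c.\ Boolean algebra of cardinality $\cc$ carries a non-principal coherent $P$-ultrafilter.
\end{proposition}

\begin{lemma}[{Brendle and Parente \cite[Lemma 4.3]{bp}}]\label{lemma:char} Let $U$ be a coherent $P$-ultrafilter, $A$ a maximal antichain, and $x_n\in U$ for $n<\omega$. Then there is $y\in U$ such that each $y\wedge\neg x_n$ meets only finitely many members of $A$.
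\end{lemma}

Dobrinen and Todor\v{c}evi\'c \cite{dt} proved that $P$-points are exactly the ultrafilters over $\omega$ which are \emph{basic} in the sense of Solecki and Todor\v{c}evi\'c \cite{st}. The next proposition is a Boolean-algebraic version of their result. As in \cite[Theorem 4.6]{bp}, the final step of the first implication goes back to Kanamori \cite{kanamori}.

\begin{proposition}\label{proposition:basic} For an ultrafilter $U$ on a complete c.c.c.\ Boolean algebra, the following are equivalent:
\begin{enumerate}
\item\label{basicuno} $U$ is a coherent $P$-ultrafilter;
\item\label{basicdue} whenever $x_n\in U$ for $n<\omega$ and $\bigvee_{m<\omega}\bigwedge_{n\ge m}x_n\in U$, there is an infinite $Z\subseteq\omega$ such that $\bigwedge_{n\in Z}x_n\in U$.
\end{enumerate}
\end{proposition}
\begin{proof} $(\ref{basicuno}\Longrightarrow\ref{basicdue})$ Let $y_m=\bigwedge_{n\ge m}x_n$ and $x=\bigvee_{m<\omega}y_m\in U$. The non-zero elements among $\neg x$, $y_0$, and $y_{m+1}\wedge\neg y_m$ for $m<\omega$ form a maximal antichain. Let $y\in U$ be given by Lemma \ref{lemma:char} for this antichain; we may assume $y\le x$. Since $y_n\le x_n$, for each $n$ there is $h(n)>n$ such that
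\[
y\wedge\neg x_n\le y_{h(n)}\wedge\neg y_n.
\]
Put $n_0=0$ and $n_{k+1}=h(n_k)$. The elements $y\wedge\neg x_{n_k}$ are then pairwise disjoint, so their join over even $k$ is disjoint from their join over odd $k$. One of these two joins, say $w$, is not in $U$. Now $y\wedge\neg w$ belongs to $U$ and lies below $x_{n_k}$ for all $k$ of the corresponding parity.

$(\ref{basicdue}\Longrightarrow\ref{basicuno})$ Let $V$ be the ultrafilter over $\omega$ induced by a maximal antichain $\Set{a_i}{i<\omega}$, and let $Y_0\supseteq Y_1\supseteq\dotsb$ be members of $V$. The elements $x_n=\bigvee\Set{a_i}{i\in Y_n\cup n}$ of $U$ satisfy $\bigvee_m\bigwedge_{n\ge m}x_n=\btop$. If $Z$ is as in \eqref{basicdue}, then $\bigcap_{n\in Z}(Y_n\cup n)$ belongs to $V$ and is almost included in every $Y_n$.
\end{proof}

Recall that a \emph{Maharam algebra} is a complete Boolean algebra with a strictly positive continuous submeasure $\nu$. Such an algebra is c.c.c., the submeasure is countably subadditive, and $\nu(x\mathbin{\triangle}y)$ defines a metric.

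\begin{theorem}\label{theorem:maharam} Let $\kappa$ be infinite and let $\B$ be a Maharam algebra whose metric has density at most $\kappa$. Then no coherent $P$-ultrafilter on $\B$ has a strongly unbounded subset of cardinality $\kappa^+$.
\end{theorem}
\begin{proof} Let $U$ be a coherent $P$-ultrafilter and let $X\subseteq U$ have cardinality $\kappa^+$. As $X$ cannot be discrete, there are $x\in X$ and distinct $x_n\in X$ with $\nu(x\mathbin{\triangle}x_n)\le2^{-n}$. For every $m$,
\[
\nu\Bigl(x\wedge\neg\bigwedge_{n\ge m}x_n\Bigr)\le2^{1-m},
\]
whence $x\le\bigvee_m\bigwedge_{n\ge m}x_n$. By Proposition \ref{proposition:basic}, infinitely many of the $x_n$ have their meet in $U$.
\end{proof}

\begin{corollary}\label{corollary:small} Assume $\dd=\cc$ and let $\aleph_0\le\kappa<\cc$. Then $\B_\kappa$ carries an ultrafilter with no strongly unbounded subset of cardinality $\kappa^+$. In particular, this ultrafilter is non-maximal.
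\end{corollary}
\begin{proof} We have $\abs{\B_\kappa}=\cc$, and the $\kappa$ many clopen sets are metrically dense. Apply Proposition \ref{proposition:stary} and Theorem \ref{theorem:maharam}.
\end{proof}

Since the Continuum Hypothesis implies $\dd=\cc$, the case $\kappa=\omega$ answers \cite[Question 5.3]{bp} positively.

\section{Non-maximal ultrafilters above the continuum}\label{section:quattro}

We come to the main result, which requires no additional axioms. Throughout the section, $\A$ stands for either $\C$ or $\B$.

\begin{theorem}\label{theorem:main} For every cardinal $\kappa\ge\cc$, the algebra $\A_\kappa$ carries an ultrafilter with no strongly unbounded subset of cardinality $\kappa^+$.
\end{theorem}

The proof rests on a lemma about identifying coordinates, for which we need some notation. If $e\colon\omega\to S$ is injective and $B\subseteq{}^\omega2$ is Borel, let
\[
B[e]=\Set{y\in{}^S2}{y\circ e\in B}.
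\]
This induces an embedding $b\mapsto b[e]$ of $\A_\omega$ into $\A_S$. If $S$ is infinite, every element of $\A_S$ has the form $b[e]$ for some $b$ and $e$.

For each $b\in\A_\omega$ fix a strictly increasing sequence of natural numbers $\Seq{k^b_n}{n<\omega}$. In the Cohen case it is arbitrary. In the random case we require that, for every $n$, some clopen set depending only on the coordinates below $k^b_n$ differs from $b$ by a set of measure at most $2^{-n}$.

\begin{definition} A \emph{bundle} over $S$ is a pair $t=\langle b,\Seq{e_n}{n<\omega}\rangle$, where $b\in\A_\omega$, each $e_n\colon\omega\to S$ is injective, and $e_m\rest k^b_n=e_n\rest k^b_n$ whenever $n\le m$. Its \emph{value} is
\[
\val{t}=\bigwedge_{n<\omega}b[e_n]\in\A_S.
\]
A function $r\colon S\to T$ is \emph{faithful} on $t$ if every $r\circ e_n$ is injective. In this case $rt=\langle b,\Seq{r\circ e_n}{n<\omega}\rangle$ is a bundle over $T$.
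\end{definition}

Note that $b[e]$ is the value of a \emph{constant} bundle, with $e_n=e$ for all $n$. Note also that a faithful function need not be injective on $\bigcup_n\ran(e_n)$.

\begin{lemma}\label{lemma:lift} Let $J<\omega$ and let $r\colon S\to T$ be faithful on each of the bundles $t_j$, for $j<J$. If $\bigwedge_{j<J}\val{rt_j}>\bbot$, then $\bigwedge_{j<J}\val{t_j}>\bbot$.
\end{lemma}
\begin{proof} Write $t_j=\langle b_j,\Seq{e^j_n}{n<\omega}\rangle$ and choose a Borel set $B_j$ representing $b_j$, open in the Cohen case. The meets in the conclusion and in the hypothesis are represented, respectively, by
\[
L=\bigcap_{j<J}\bigcap_{n<\omega}B_j[e^j_n]\quad\text{and}\quad L'=\Set{z\in{}^T2}{z\circ r\in L}.
\]

Consider first the Cohen case. Let $e^j$ be the pointwise limit of the $e^j_n$. Each $r\circ e^j$ is injective and the boundary of $B_j$ is nowhere dense. Since $L'$ is not meagre, we can thus pick $z\in L'$ such that, for all $j$, the point $z\circ r\circ e^j$ is not on the boundary of $B_j$. This point is the limit of the points $z\circ r\circ e^j_n\in B_j$, so it belongs to $B_j$. A convergent sequence together with its limit is compact; hence there is $l<\omega$ such that, for all $j$ and $n$, every element of ${}^\omega2$ agreeing with $z\circ r\circ e^j_n$ below $l$ lies in $B_j$. The set $K=\Set{e^j_n(k)}{j<J,\ n<\omega,\ k<l}$ is finite, and $L$ contains every function agreeing with $z\circ r$ on $K$. Therefore $L$ is not meagre.

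In the random case, let $C^j_n$ be a clopen set depending on the coordinates below $k^{b_j}_n$, with $\mu(B_j\mathbin{\triangle}C^j_n)\le2^{-n}$. Fix $M<\omega$ so large that $J(2M+6)2^{-M}<\mu(L')$, and let
\[
W=\bigcap_{j<J}\bigcap_{n\le M}C^j_M[e^j_n].
\]
This set depends on a finite set of coordinates $K\subseteq S$. Let $\nu$ be the distribution of the following random $y\in{}^S2$: choose $z\in{}^T2$ according to $\mu$, let $y$ agree with $z\circ r$ on $K$, and choose the remaining coordinates by independent tosses of a fair coin. Then $\nu\le2^{\abs{K}}\mu$. As $r\circ e^j_n$ is injective, both $z\circ r\circ e^j_n$ and $y\circ e^j_n$ are uniformly distributed in ${}^\omega2$. The first of these facts gives
\begin{equation}\label{eq:w}
\nu(W)=\mu\Bigl(\bigcap_{j<J}\bigcap_{n\le M}C^j_M[r\circ e^j_n]\Bigr)\ge\mu(L')-J(M+1)2^{-M},
\end{equation}
and the second gives $\nu(D[e^j_n])=\mu(D)$ for every Borel $D\subseteq{}^\omega2$.

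We claim that $W\setminus L$ is covered by the following sets, for $j<J$:
\begin{itemize}
\item $(C^j_M\setminus B_j)[e^j_n]$ for $n\le M$;
\item $(C^j_{n-1}\setminus C^j_n)[e^j_n]$ and $(C^j_n\setminus B_j)[e^j_n]$ for $n>M$.
\end{itemize}
Indeed, suppose $y\in W$ avoids all of them. Clearly $y\in B_j[e^j_n]$ for $n\le M$. By the definition of a bundle we have $C^j_{n-1}[e^j_{n-1}]=C^j_{n-1}[e^j_n]$, so by induction $y\in C^j_n[e^j_n]$ for all $n\ge M$. Thus $y\in B_j[e^j_n]$ for $n>M$ as well, proving the claim.

For each $j$, the $\nu$-measures of the listed sets add up to at most
\[
(M+1)2^{-M}+\sum_{n>M}(3\cdot2^{-n}+2^{-n})=(M+5)2^{-M}.
\]
Together with \eqref{eq:w}, this yields $\nu(L)\ge\mu(L')-J(2M+6)2^{-M}>0$, and consequently $\mu(L)>0$.
\end{proof}

The first construction applies when the coordinates can be arranged as branches of a small tree.

\begin{definition} A set $S$ of functions with common domain an ordinal $\delta$ is \emph{$\kappa$-narrow} if $\cf(\delta)>\aleph_0$ and
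\[
\abs{\Set{f\rest\xi}{f\in S,\ \xi<\delta}}^{\aleph_0}\le\kappa.
\]
\end{definition}

\begin{proposition}\label{proposition:tree} Let $\kappa\ge\cc$. If there is a $\kappa$-narrow set of cardinality $\kappa$, then $\A_\kappa$ carries an ultrafilter with no strongly unbounded subset of cardinality $\kappa^+$.
\end{proposition}
\begin{proof} Let $S$ be such a set and $\delta$ the domain of its members. For $\xi\le\delta$ put $S_\xi=\Set{f\rest\xi}{f\in S}$, and for $\eta\le\xi$ let $r_{\eta\xi}\colon S_\xi\to S_\eta$ be the restriction map. By recursion on $\xi\le\delta$, we choose ultrafilters $U_\xi$ on $\A_{S_\xi}$ such that, whenever $\eta<\xi$ and $r_{\eta\xi}$ is faithful on a bundle $t$ over $S_\xi$,
\begin{equation}\label{eq:coherent}
\val{r_{\eta\xi}t}\in U_\eta\implies\val{t}\in U_\xi.
\end{equation}
At stage $\xi$ we have to check that the elements which \eqref{eq:coherent} requires to be in $U_\xi$ have the finite intersection property. Take finitely many of them, arising from bundles $t_j$ and ordinals $\eta_j<\xi$, and let $\eta$ be the largest $\eta_j$. Since $r_{\eta_j\xi}=r_{\eta_j\eta}\circ r_{\eta\xi}$, the map $r_{\eta\xi}$ is faithful on every $t_j$. Moreover $\val{r_{\eta\xi}t_j}\in U_\eta$, by assumption if $\eta_j=\eta$, and by \eqref{eq:coherent} at stage $\eta$ otherwise. Lemma \ref{lemma:lift} now gives $\bigwedge_j\val{t_j}>\bbot$, so the recursion goes through.

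We show that the ultrafilter $U_\delta$ on $\A_S\cong\A_\kappa$ is as required. Let $X\subseteq U_\delta$ have cardinality $\kappa^+$, and write each $x\in X$ as $b_x[e_x]$. As $\cf(\delta)>\aleph_0$, there is $\eta_x<\delta$ such that $s_x=r_{\eta_x\delta}\circ e_x$ is injective. There are at most $\kappa$ possibilities for $\langle b_x,\eta_x,s_x\rangle$, so we may assume that this triple has a constant value $\langle b,\eta,s\rangle$ on $X$. Observe that $b[s]\in U_\eta$: otherwise $(\neg b)[s]\in U_\eta$, and \eqref{eq:coherent} applied to a constant bundle would give $\neg x\in U_\delta$ for $x\in X$.

The space ${}^\omega S$, with $S$ discrete, has weight $\kappa$, so $\Set{e_x}{x\in X}$ has a non-isolated point $e$. Choose distinct $x_n\in X$ with $e_{x_n}\rest k^b_n=e\rest k^b_n$. Then $t=\langle b,\Seq{e_{x_n}}{n<\omega}\rangle$ is a bundle and $\val{r_{\eta\delta}t}=b[s]\in U_\eta$. By \eqref{eq:coherent}, we conclude that $\bigwedge_nx_n=\val{t}\in U_\delta$.
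\end{proof}

Theorem \ref{theorem:main} is trivial if $\kappa^{\aleph_0}=\kappa$, since then $\abs{\A_\kappa}=\kappa$. Until the end of its proof, we therefore fix
\[
\cc\le\kappa<\lambda=\kappa^{\aleph_0},\qquad\rho=\min\Set{\tau}{\tau^{\aleph_0}>\kappa}.
\]
Then $\cc<\rho\le\kappa$ and $\rho^{\aleph_0}=\lambda=\lambda^{\aleph_0}$. If $\tau<\rho$, then $(\tau^{\aleph_0})^{\aleph_0}\le\kappa$ and so $\tau^{\aleph_0}<\rho$. It follows that $\cf(\rho)=\aleph_0$, for otherwise $\rho^{\aleph_0}=\rho$. Fix an increasing sequence of infinite cardinals $\Seq{\rho_n}{n<\omega}$, cofinal in $\rho$, with $\rho_n^{\aleph_0}=\rho_n$.

The second construction is a diagonalization of length $\lambda$ against the following configurations. The counting of almost disjoint branches in Lemma \ref{lemma:step} is an idea familiar from Shelah's black boxes.

\begin{definition} A \emph{fan} consists of $b\in\A_\omega$ and injections $e,e_{n,i}\colon\omega\to\kappa$, for $n<\omega$ and $i<\rho_n$, such that $e_{n,i}\rest k^b_n=e\rest k^b_n$ and the sets
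\[
P_{n,i}=\Set{e_{n,i}(k)}{k<\omega\text{ and }e_{n,i}(k)\neq e(k)}
\]
are pairwise disjoint and disjoint from $\ran(e)$. The \emph{members} of the fan are $b[e]$ and the $b[e_{n,i}]$, which we require to be pairwise distinct.
\end{definition}

\begin{lemma}\label{lemma:fan} Every $X\subseteq\A_\kappa$ of cardinality $\kappa^+$ contains all members of some fan.
\end{lemma}
\begin{proof} Since $\abs{\A_\omega}=\cc\le\kappa$, there are $b\in\A_\omega$ and a set $E$ of $\kappa^+$ injections such that $e\mapsto b[e]$ maps $E$ injectively into $X$. Say that $e\in E$ is \emph{$n$-good} if, for every $Z\subseteq\kappa$ with $\abs{Z}\le\rho_n$, there is $e'\in E\setminus\{e\}$ such that $e'\rest k^b_n=e\rest k^b_n$ and $e'(k)\notin Z$ whenever $e'(k)\neq e(k)$.

We claim that at most $\kappa$ elements of $E$ fail to be $n$-good. Otherwise, there is a set $E'$ of $\rho_n^+$ such elements which all agree below $k^b_n$. At most $\cc\le\rho_n$ functions share a range, and $\rho_n^{\aleph_0}=\rho_n$; so by the $\Delta$-system lemma we may assume that their ranges are distinct and form a $\Delta$-system with root $R$. We may further assume that $e^{-1}\rest R$ is the same for all $e\in E'$. Now, if $e,e'\in E'$ and $e'(k)\neq e(k)$, then $e'(k)\in\ran(e')\setminus R$. The sets $\ran(e')\setminus R$ are pairwise disjoint, so at most $\rho_n$ of them meet a given $Z$. Hence every element of $E'$ is $n$-good, a contradiction.

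By the claim, some $e\in E$ is $n$-good for all $n$. Choose the $e_{n,i}\in E$ recursively, in lexicographic order, applying $n$-goodness with $Z$ the union of $\ran(e)$ and all earlier sets $P_{m,j}$. The sets $P_{n,i}$ are non-empty and disjoint, so the chosen functions are distinct, and thus so are the members of the fan.
\end{proof}

\begin{lemma}\label{lemma:step} Suppose $G\subseteq\A_\kappa$ has the finite intersection property, $\abs{G}<\lambda$, and $G$ contains all members of a given fan. Then there is $g\in\prod_{n<\omega}\rho_n$ such that $G\cup\{\bigwedge_nb[e_{n,g(n)}]\}$ has the finite intersection property.
\end{lemma}
\begin{proof} We have $\abs{\prod_n\rho_n}=\lambda$. Coding $h\rest(n+1)$ by an ordinal below $\rho_n$, for $h\in\prod_n\rho_n$, we obtain a set $H\subseteq\prod_n\rho_n$ of $\lambda$ functions whose graphs are pairwise almost disjoint. Write each $x\in G$ as $b_x[e_x]$ and consider the countable set
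\[
I_x=\Set{\langle n,i\rangle}{P_{n,i}\cap\ran(e_x)\neq\emptyset}.
\]
At most $\cc$ members of $H$ have infinite intersection with $I_x$, because these intersections are distinct. As $\abs{G}\cdot\cc<\lambda$, there is $g\in H$ such that $g\cap I_x$ is finite for all $x\in G$. Put $e_n=e_{n,g(n)}$ and $P_n=P_{n,g(n)}$, and note that $t=\langle b,\Seq{e_n}{n<\omega}\rangle$ is a bundle.

Given a finite $G_0\subseteq G$, choose $m$ such that $P_n\cap\ran(e_x)=\emptyset$ for all $x\in G_0$ and $n\ge m$. Let $r\colon\kappa\to\kappa$ be the identity outside $\bigcup_{n\ge m}P_n$, and let $r(e_n(k))=e(k)$ whenever $n\ge m$ and $e_n(k)\in P_n$. Then $r\circ e_n=e$ for $n\ge m$, while $r\circ e_n=e_n$ for $n<m$ and $r\circ e_x=e_x$ for $x\in G_0$. Thus $r$ is faithful on $t$ and on the constant bundles representing the elements of $G_0$. The values of the image bundles have meet
\[
b[e]\wedge\bigwedge_{n<m}b[e_n]\wedge\bigwedge G_0,
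\]
which is non-zero, being a finite meet of elements of $G$. By Lemma \ref{lemma:lift}, we obtain $\val{t}\wedge\bigwedge G_0>\bbot$.
\end{proof}

\begin{proposition}\label{proposition:count} If $2^\rho=\lambda$, then $\A_\kappa$ carries an ultrafilter with no strongly unbounded subset of cardinality $\kappa^+$.
\end{proposition}
\begin{proof} There are at most $\lambda^\rho=\lambda$ fans. List them in a sequence of length $\lambda$ in which each occurs cofinally often, and enumerate $\A_\kappa=\Set{y_\xi}{\xi<\lambda}$. We build a continuous increasing sequence $\Seq{G_\xi}{\xi<\lambda}$ of sets with the finite intersection property, starting from $G_0=\emptyset$. At step $\xi$, if $G_\xi$ contains all members of the $\xi$th fan, we first add the meet given by Lemma \ref{lemma:step}; this is possible as $\abs{G_\xi}\le\abs{\xi}+\aleph_0<\lambda$. In any case, we then add one of $y_\xi$ and $\neg y_\xi$. The union $U$ of the sequence is an ultrafilter.

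Let $X\subseteq U$ have cardinality $\kappa^+$ and take a fan as in Lemma \ref{lemma:fan}. It has $\rho$ members, and $\cf(\lambda)=\cf(2^\rho)>\rho$, so some $G_\xi$ contains all of them. When this fan is next listed, the meet of an infinite subset of $X$ is put into $U$.
\end{proof}

It remains to show that one of the two constructions is always available. Recall that, for a set $A$ of regular cardinals, $\pcf(A)$ is the set of cofinalities of the ultraproducts $\prod A/D$; it has a maximum if $0<\abs{A}<\min A$. For cardinals with $\cf(\chi)\le\sigma<\chi$, the pseudopower $\pp_\sigma(\chi)$ is the supremum of the cardinals $\cf(\prod A/D)$, where $A$ is a cofinal subset of $\chi$ consisting of at most $\sigma$ regular cardinals, and $D$ is an ultrafilter over $A$ containing no bounded subset of $\chi$.

\begin{theorem}[{Shelah \cite[Chapter II]{shelah}}]\label{theorem:pcf} Let $\sigma$ be an uncountable cardinal.
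\begin{enumerate}
\item\label{pcfuno} If $\sigma<\chi'<\chi$, both $\chi'$ and $\chi$ have cofinality at most $\sigma$, and $\pp_\sigma(\chi')\ge\chi$, then $\pp_\sigma(\chi')\ge\pp_\sigma(\chi)$.
\item\label{pcfdue} For every cardinal $\tau>\sigma$ there is $\mathcal{E}\subseteq[\tau]^{\le\sigma}$ such that each element of $[\tau]^{\le\sigma}$ is covered by countably many members of $\mathcal{E}$, and
\[
\abs{\mathcal{E}}\le\tau+\sup\Set{\pp_\sigma(\chi)}{\sigma<\chi\le\tau\text{ and }\aleph_1\le\cf(\chi)\le\sigma}.
\]
\item\label{pcftre} If $A$ is an infinite set of regular cardinals with $\abs{A}^+<\min A$, then there is a cofinal $F\subseteq\prod A$ such that $\abs{\Set{f\rest B}{f\in F}}\le\max\pcf(B)$ for every non-empty initial segment $B$ of $A$.
\end{enumerate}
\end{theorem}

Point \eqref{pcfuno} is inverse monotonicity \cite[II, 2.3]{shelah}, and \eqref{pcfdue} is an instance of the cov versus pp theorem \cite[II, 5.4]{shelah}. For \eqref{pcftre}, see \cite[II, \S3]{shelah} or \cite[Section 5]{am}. One fixes minimally obedient universal sequences for all the sets $B$, and lets $F$ consist of the characteristic functions of the $\abs{A}^+$-presentable models containing these data. On each $B$, such a function is the maximum of finitely many terms of the fixed sequences.

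The next lemma follows known methods for producing trees with many branches: the first case adapts a counting argument of Baumgartner \cite{baumgartner}, and the use of pseudopowers is due to Shelah \cite{shelah,shelah:further}.

\begin{lemma}\label{lemma:dichotomy} If $2^\rho>\lambda$, then there is a $\kappa$-narrow set of cardinality greater than $\lambda$.
\end{lemma}
\begin{proof} Let $\sigma\le\rho$ be least such that $2^\sigma>\lambda$. If $\sigma$ had countable cofinality, we would have $2^\sigma\le\lambda^{\aleph_0}=\lambda$. Hence $\cf(\sigma)>\aleph_0$ and, in particular, $\sigma<\rho$. We distinguish two cases.

Suppose first that $\pp_\sigma(\chi)\le\lambda$ whenever $\cf(\chi)\le\sigma<\chi<\rho$. Apply Theorem \ref{theorem:pcf}\eqref{pcfdue} with $\tau=\rho$, recalling that $\cf(\rho)=\aleph_0$, and close the resulting family under countable unions. This gives a cofinal $\mathcal{E}\subseteq[\rho]^{\le\sigma}$ with $\abs{\mathcal{E}}\le\lambda$. By minimality of $\sigma$, there is an injection $h\colon{}^{<\sigma}2\to{}^\omega\rho$. For each $f\in{}^\sigma2$ choose $E_f\in\mathcal{E}$ including $\bigcup_{\xi<\sigma}\ran(h(f\rest\xi))$. Since $2^\sigma>\lambda$, there is $E\in\mathcal{E}$ such that $S=\Set{f\in{}^\sigma2}{E_f=E}$ has cardinality greater than $\lambda$. The proper initial segments of members of $S$ are mapped by $h$ into ${}^\omega E$, and $\abs{{}^\omega E}^{\aleph_0}\le\sigma^{\aleph_0}\le\kappa$. So $S$ is $\kappa$-narrow.

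Otherwise, let $\chi$ be least such that $\cf(\chi)\le\sigma<\chi<\rho$ and $\pp_\sigma(\chi)>\lambda$. By Theorem \ref{theorem:pcf}\eqref{pcfuno},
\begin{equation}\label{eq:pp}
\cf(\chi')\le\sigma<\chi'<\chi\implies\pp_\sigma(\chi')<\chi.
\end{equation}
Choose $A$ and $D$ as in the definition of $\pp_\sigma(\chi)$, with $\cf(\prod A/D)>\lambda$. Discarding a bounded part, we may assume $\min A>\sigma^+$.

We claim that $\max\pcf(B)<\chi$ for every non-empty proper initial segment $B$ of $A$. Let $D'$ be an ultrafilter over $B$. If $D'$ is principal, then $\cf(\prod B/D')\in B$. If not, the least ordinal $\chi'$ with $B\cap\chi'\in D'$ is a limit of elements of $B$, so $\cf(\chi')\le\sigma<\chi'<\chi$. Then $\cf(\prod B/D')\le\pp_\sigma(\chi')<\chi$ by \eqref{eq:pp}, proving the claim.

Let $F$ be given by Theorem \ref{theorem:pcf}\eqref{pcftre}, and regard its members as functions on the order type $\delta$ of $A$, a limit ordinal. Being cofinal, $F$ has cardinality greater than $\lambda$. By the claim, its members have at most $\chi$ proper initial segments in total, and $\chi^{\aleph_0}\le\kappa$. Finally $\cf(\delta)>\aleph_0$, as otherwise $\abs{F}\le\chi^{\aleph_0}\le\kappa$. Thus $F$ is $\kappa$-narrow.
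\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}] We may assume $\kappa<\kappa^{\aleph_0}$, with $\lambda$ and $\rho$ as above, so that $2^\rho\ge\rho^{\aleph_0}=\lambda$. If $2^\rho=\lambda$, use Proposition \ref{proposition:count}. If $2^\rho>\lambda$, apply Proposition \ref{proposition:tree} to a subset of cardinality $\kappa$ of the set given by Lemma \ref{lemma:dichotomy}.
\end{proof}

We can now state the classification announced in the introduction.

\begin{corollary}\label{corollary:classification} Let $\kappa$ be an infinite cardinal, and suppose that $\kappa\ge\cc$ or $\dd=\cc$. Then each of $\C_\kappa$ and $\B_\kappa$ carries an ultrafilter $U$ such that, for all infinite cardinals $\tau$,
\[
\bigl\langle[\tau]^{<\aleph_0},\subseteq\bigr\rangle\le_{\mathrm{T}}\langle U,\ge\rangle\iff\tau\le\kappa.
\]
Moreover, each of them carries a non-maximal ultrafilter if and only if $\kappa<\kappa^{\aleph_0}$.
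\end{corollary}
\begin{proof} By Proposition \ref{proposition:criterion} and Theorem \ref{theorem:lower}, both assertions follow once we have an ultrafilter with no strongly unbounded subset of cardinality $\kappa^+$. For $\kappa\ge\cc$ this is Theorem \ref{theorem:main}. For $\kappa<\cc=\dd$ it is Corollary \ref{corollary:small} in the random case, and \cite[Theorem 4.6]{bp} together with Proposition \ref{proposition:stary} in the Cohen case.
\end{proof}

For example, $\mathrm{ZFC}$ proves that $\C_\kappa$ and $\B_\kappa$ carry non-maximal ultrafilters when $\kappa=\cc^{+\omega}$. The question of Brown and Dobrinen on completions of free algebras therefore has a negative answer outright.

\section{Transfer from $\omega$ and the ultrafilter number}\label{section:cinque}

By Remark \ref{remark:projection}, a non-maximal ultrafilter on $\B_\omega$ yields one over $\omega$. In this section we prove the converse when $\cof(\N)=\aleph_1$, which is compatible with $\dd<\cc$. We first count maximal antichains up to refinement.

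\begin{lemma}\label{lemma:refine} There is a family of at most $\cof(\N)$ maximal antichains in $\B_\omega$ such that every maximal antichain is refined by one of them.
\end{lemma}
\begin{proof} Let $\Phi$ be the countable set of continuous functions from ${}^\omega2$ to $\omega$. By Bartoszy\'nski's characterization of $\cof(\N)$, see \cite[Section 2.3]{bj}, there is a family of $\cof(\N)$ functions $S$, with $S(n)\subseteq\Phi$ and $\abs{S(n)}\le2^n$, such that every sequence $\Seq{\varphi_n}{n<\omega}$ in $\Phi$ satisfies, for some $S$, that $\varphi_n\in S(n)$ for almost all $n$. Closing the family under finite modifications, we may replace ``almost all'' with ``all''.

Given $S$, let $D_n$ be the union of those sets $\Set{z}{\varphi(z)\neq\psi(z)}$, with $\varphi\in S(n)$ and $\psi\in S(n+1)$, which have measure at most $2\cdot8^{-n}$. Then $\mu(D_n)\le4\cdot2^{-n}$. Hence there is a dense set of $q\in\B_\omega$ such that, for some $m$, the element $q$ is disjoint from $\bigcup_{n\ge m}D_n$ and every member of $S(m)$ is constant on $q$. Let $Q_S$ be a maximal antichain of such elements.

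Any maximal antichain $A$ is represented by the non-null fibres of a Borel function $\varphi\colon{}^\omega2\to\omega$. Choose $\varphi_n\in\Phi$ differing from $\varphi$ on a set of measure at most $8^{-n}$, and then $S$ with $\varphi_n\in S(n)$ for all $n$. Note that $\varphi_n$ and $\varphi_{n+1}$ agree outside $D_n$. So, if $q\in Q_S$ and $m$ is as above, all the $\varphi_n$ with $n\ge m$ take the same constant value on $q$. As $\varphi_n\to\varphi$ almost everywhere, $q$ lies below a member of $A$.
\end{proof}

Brendle, Hru\v{s}\'ak and Parente \cite[Section 3]{bhp} proved the analogous statement for $\C_\omega$ and $\cof(\M)$. For $\B_\omega$ they observed that at least $\cof(\N)$ antichains are needed, even for almost refinement, and asked whether equality holds; Lemma \ref{lemma:refine} shows that it does. They also bounded reaping numbers by selecting one piece of an antichain below each member of a fixed partition. The next proof arranges such selections in a tower.

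Here $\cof(U)$ denotes the least size of a cofinal subset of $\langle U,\ge\rangle$. The \emph{ultrafilter number} $\uu(\B)$ is the minimum of $\cof(U)$ over the non-principal ultrafilters on $\B$, and $\uu=\uu(\mathcal{P}(\omega))$.

\begin{proposition}\label{proposition:tower} Let $\B$ be an infinite complete Boolean algebra with maximal antichains $Q_\xi$, for $\xi<\omega_1$, such that every element is the join of a subset of some $Q_\xi$. For every non-principal ultrafilter $V$ over $\omega$, there is a non-principal ultrafilter $U$ on $\B$ such that:
\begin{itemize}
\item $\cof(U)\le\cof(V)$;
\item if $\tau\ge\aleph_2$ is regular and $U$ has a strongly unbounded subset of cardinality $\tau$, then so does $V$.
\end{itemize}
\end{proposition}
\begin{proof} Fix a maximal antichain $\Set{a_i}{i<\omega}$. We construct non-zero elements $c^\xi_i\le a_i$, for $\xi<\omega_1$ and $i<\omega$, such that $c^\xi_i$ lies below a member of $Q_\xi$ and, if $\eta<\xi$, then $c^\xi_i\le c^\eta_i$ for almost all $i$.

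At stage $\xi$, let $d_i=a_i$ if $\xi=0$, and $d_i=c^\eta_i$ if $\xi=\eta+1$. If $\xi$ is the limit of an increasing sequence $\Seq{\eta_k}{k<\omega}$, choose $0=i_0<i_1<\dotsb$ such that $c^{\eta_k}_i\le c^{\eta_j}_i$ whenever $j<k$ and $i\ge i_k$, and let $d_i=c^{\eta_k}_i$ for $i_k\le i<i_{k+1}$. In all cases, let $c^\xi_i$ be a non-zero meet of $d_i$ with a member of $Q_\xi$.

As $V$ is non-principal, the elements
\[
u(\xi,Y)=\bigvee_{i\in Y}c^\xi_i\qquad(\xi<\omega_1,\ Y\in V)
\]
form a base for a proper filter $U$ containing every $\neg a_i$. If $b$ is the join of a subset of $Q_\xi$, then each $c^\xi_i$ lies below $b$ or below $\neg b$, so one of these two is in $U$. Hence $U$ is a non-principal ultrafilter, and $\cof(U)\le\aleph_1\cdot\cof(V)=\cof(V)$.

Let $X\subseteq U$ be strongly unbounded, of regular cardinality $\tau\ge\aleph_2$. After shrinking $X$, there are a single $\xi$ and sets $Y_x\in V$ such that $u(\xi,Y_x)\le x$ for all $x\in X$. For infinite $X'\subseteq X$, the set $Y=\bigcap_{x\in X'}Y_x$ is not in $V$, since otherwise $u(\xi,Y)$ would witness $\bigwedge X'\in U$. So $x\mapsto Y_x$ is finite-to-one and its range is strongly unbounded in $V$.
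\end{proof}

\begin{theorem}\label{theorem:transfer} Assume $\cof(\N)=\aleph_1$. Then $\B_\omega$ carries a non-maximal ultrafilter if and only if there is one over $\omega$; furthermore, $\uu(\B_\omega)=\uu(\B_{\omega_1})=\uu$. The same holds for the Cohen algebras under the assumption $\cof(\M)=\aleph_1$.
\end{theorem}
\begin{proof} We treat random algebras; for Cohen algebras, use the result of \cite{bhp} in place of Lemma \ref{lemma:refine}. By that lemma, $\B_\omega$ satisfies the hypothesis of Proposition \ref{proposition:tower}. So does $\B_{\omega_1}$, which is the union of $\aleph_1$ complete subalgebras isomorphic to $\B_\omega$. Thus both ultrafilter numbers are at most $\uu$, and the reverse inequalities are in \cite[Theorem 3.3]{bp}.

One implication of the equivalence is Remark \ref{remark:projection}. For the other, let $V$ be a non-maximal ultrafilter over $\omega$. By Corollary \ref{corollary:classification} we may assume $\cc\ge\aleph_2$. By Proposition \ref{proposition:tower}, it suffices to find a regular $\tau$ with $\aleph_2\le\tau\le\cc$ such that $V$ has no strongly unbounded subset of cardinality $\tau$. If $\cc$ is regular, take $\tau=\cc$.

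Suppose $\cc$ is singular and there is no such $\tau$. Write $\cc=\sup_{i<\cf(\cc)}\tau_i$ with $\tau_i<\cc$, and choose injectively enumerated strongly unbounded subsets $\Set{Y_i}{i<\cf(\cc)}$ and $\Set{X_{i,\alpha}}{\alpha<\tau_i}$ of $V$. An infinite set of pairs $\langle i,\alpha\rangle$ involves either infinitely many $i$, or infinitely many $\alpha$ for a single $i$. In both cases, the corresponding sets $Y_i\cap X_{i,\alpha}$ have intersection outside $V$. Hence the sets $Y_i\cap X_{i,\alpha}$ form a strongly unbounded family of cardinality $\cc$, contradicting the choice of $V$.
\end{proof}

\begin{corollary} If $\cc\le\aleph_2$, then
\[
\uu(\C_\omega)=\uu(\C_{\omega_1})=\max\{\uu,\cof(\M)\}\le\max\{\uu,\cof(\N)\}=\uu(\B_\omega)=\uu(\B_{\omega_1}).
\]
\end{corollary}
\begin{proof} The two maxima are lower bounds for the respective ultrafilter numbers, by \cite[Theorem 3.3]{bp} and the inequality $\cof(\M)\le\uu(\C_\omega)$ of \cite{bhp}, while $\cc$ is an upper bound. If a maximum is less than $\cc$, then it equals $\aleph_1$ and Theorem \ref{theorem:transfer} applies.
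\end{proof}

In particular, a model of $\uu(\B_\omega)<\uu(\C_\omega)$, as sought in \cite[Question 3.10]{bp}, would need $\cc\ge\aleph_3$.

We have been unable to remove the hypothesis from the equivalence in Theorem \ref{theorem:transfer}. When $\cc\le\aleph_2$, the only case not covered by our results is $\dd=\aleph_1<\cof(\N)$.

\begin{question} Does $\mathrm{ZFC}$ prove that, if there is a non-maximal ultrafilter over $\omega$, then there is one on $\B_\omega$?
\end{question}

\end{document}
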